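\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mbb}{\mathbb}
\newcommand{\ra}{\rightarrow}
\newcommand{\pa}{\partial}
\newcommand{\no}{\noindent}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ti}{\tilde}
\newcommand{\st}{{\rm st}}

\begin{document}
\title{On a family of exotic polynomial contact structures on $\mbb C^{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that $\mbb C^{2n+1}$ carries a holomorphic contact structure which is not isomorphic to the standard one. Forstneri\v c, who found it by means of a Fatou--Bieberbach map, asked whether there is such a structure defined by a polynomial form, and whether $\mbb C^3$ carries a continuum of non-isomorphic contact structures. We answer both questions affirmatively, for every $n \ge 1$. We write down families of polynomial contact forms on $\mbb C^{2n+1}$, with any prescribed number of parameters, whose members are holomorphically isomorphic neither to each other nor to the standard structure. We also compute their holomorphic automorphism groups, which are finite in general and trivial on $\mbb C^3$.
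\end{abstract}

\maketitle

\section{Introduction}

\no A holomorphic $1$-form $\al$ on a complex manifold of dimension $2n+1$ is a {\it contact form} if $\al \wedge (d\al)^n$ has no zeros, and its kernel is then called a {\it contact structure}. By Darboux's theorem, every such structure is locally isomorphic to the standard one on $\mbb C^{2n+1}$, which is defined by
\[
\al_{\st} = dx + \sum_{j=1}^n z_j \, dy_j, \qquad (x, y, z) \in \mbb C \times \mbb C^n \times \mbb C^n.
\]
The question whether $\mbb C^{2n+1}$ has any other global contact structure came up in the work of Alarc\'on--Forstneri\v c--L\'opez \cite{AFL}, and the first example was given by Forstneri\v c in \cite{F}.

\medskip

Two ways of producing contact structures on $\mbb C^{2n+1}$ will be relevant here.

\medskip

\no (i) Pull back $\al_{\st}$ by an injective holomorphic map $\mbb C^{2n+1} \ra \mbb C^{2n+1}$. This is the method of \cite{F}. The image is a Fatou--Bieberbach domain which is made to avoid a suitable closed set, and the resulting structure has no non-constant entire curve tangent to it. The map is transcendental and is obtained by an infinite process. Coelho--Pia \cite{CP} adapted this method to Engel structures on $\mbb C^4$.

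\medskip

\no (ii) Take a holomorphic vector field $V = (V_0, \ldots, V_n)$ without zeros on $\mbb C^{n+1}$, with coordinates $u = (x, y)$, and let
\[
X_V = \Big\{ (u, \xi) \in \mbb C^{n+1} \times \mbb C^{n+1} : \langle \xi, V(u) \rangle = \sum_{i=0}^n \xi_i V_i(u) = 1 \Big\}.
\]
This is the classical manifold of contact elements transverse to $V$. It carries the contact form $\xi_0 \, dx + \xi_1 \, dy_1 + \cdots + \xi_n \, dy_n$. Being an affine bundle over $\mbb C^{n+1}$, it is biholomorphic to $\mbb C^{2n+1}$.

\medskip

Eliashberg \cite{E} has shown that $\mbb R^3$ has only countably many smooth contact structures up to isotopy. Nothing comparable is available in the holomorphic category, and the following two problems were raised in \cite{F}. {\it How many non-isomorphic contact structures does $\mbb C^3$ have, and in particular, is there a continuum of them? Is there a contact form with polynomial coefficients on $\mbb C^{2n+1}$ which does not define the standard structure, up to isomorphism?} To our knowledge both have remained open. We settle them in this paper by using (ii). Isomorphisms are always understood to be holomorphic, with no restriction on their growth. The main difficulty is that a polynomial contact structure may well have many transcendental symmetries.

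\begin{exam}\label{ex}
If $V = \pa/\pa x$, then $X_V = \{\xi_0 = 1\}$ is $\mbb C^{2n+1}$ with the form $\al_{\st}$. We denote it by $X_{\st}$. For every entire function $g$ on $\mbb C^n$, the map $(x, y, z) \mapsto (x + g(y), y, z - \nabla g(y))$ preserves $\al_{\st}$. So does the Legendre transformation $(x, y, z) \mapsto (x + \sum y_j z_j, z, -y)$, which does not respect the fibres of $X_V \ra \mbb C^{n+1}$.
\end{exam}

We now describe our examples. Fix integers $n \ge 1$, $k \ge 1$ and
\begin{equation}\label{ell}
\ell > (n+1)(n^2 + 7n + k + 9).
\end{equation}
For $\la = (\la_1, \ldots, \la_k) \in \mbb C^k$, let
\[
q_\la(x) = 1 + \la_1 x + \cdots + \la_k x^k, \qquad p_\la(x) = x^{\ell+1} + q_\la(x),
\]
and consider the vector field
\begin{equation}\label{V}
V_\la = \big(1 + p_\la(x) y_1^\ell \big) \frac{\pa}{\pa x} + \sum_{j=1}^n y_j^\ell \frac{\pa}{\pa y_j}.
\end{equation}
It has no zeros. We write $X_\la$ for $X_{V_\la}$. In Section 2 we give polynomial coordinates in which $X_\la$ becomes $\mbb C^{2n+1}$ with the contact form
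\begin{equation}\label{alpha}
\al_\la = \Big(1 - \sum_{j=1}^n y_j^\ell z_j \Big) \big(dx - p_\la(x) \, dy_1 \big) + \sum_{j=1}^n z_j \, dy_j.
\end{equation}
For instance, $n = k = 1$ and $\ell = 37$ give the forms
\begin{equation}\label{three}
(1 - y^{37} z) \big(dx - (x^{38} + \la x + 1) \, dy \big) + z \, dy, \qquad \la \in \mbb C,
\end{equation}
on $\mbb C^3$. A holomorphic map between connected contact manifolds of the same dimension will be called a {\it contact map} if its differential sends contact hyperplanes into contact hyperplanes, and {\it non-degenerate} if its differential is invertible at some point. An isomorphism is a biholomorphic contact map, and ${\rm Aut}(X_\la)$ is the group of isomorphisms of $X_\la$ with itself.

\medskip

Our strategy is borrowed from the work of Bera--Pal--Verma \cite{BPV} on the {\it Short}\;$\mbb C^2$'s attached to a H\'enon map, which in turn builds on Hubbard--Oberste-Vorth \cite{HOV} and Bousch \cite{Bo}. There, a biholomorphism is lifted to a covering which is ruled by copies of $\mbb C$ over an annulus. Liouville's theorem forces the lift to respect the ruling. It is then affine on each fibre, and a comparison of dominant terms determines it almost completely. The modulus of the annulus survives as an invariant, and yields a continuum of inequivalent domains.

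The manifolds $X_\la$ are also ruled by affine spaces, but the base is $\mbb C^{n+1}$ and Liouville's theorem gives no information. Its place is taken by the following observation. If $(F, \Xi)$ is a non-degenerate contact map into $X_\la$, then the direction of the fibre component $\Xi$ is determined by the first derivatives of the base component $F$. The zeros of the entries of $\Xi$ are therefore controlled by the growth of $F$, with constants that do not depend on $\ell$. This makes $\langle \Xi, V_\la(F) \rangle = 1$ an equation of Fermat type.

\begin{prop}\label{poly}
Let $\be$ be any polynomial contact form on $\mbb C^{2n+1}$. Then every non-degenerate contact map $(\mbb C^{2n+1}, \ker \be) \ra X_\la$ is polynomial.
\end{prop}

\begin{prop}\label{fibre}
Let $X$ be $X_{\st}$ or one of the manifolds $X_{\la'}$, $\la' \in \mbb C^k$. Then every non-degenerate contact map $X \ra X_\la$ sends fibres over $\mbb C^{n+1}$ into fibres over $\mbb C^{n+1}$.
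\end{prop}

The first proposition rests on Cartan's second main theorem. Its application to sums of high powers is a well known device (see Green \cite{G}, and Hayman \cite{H} for related results involving derivatives). The second uses the algebraic counterpart of this device, namely the Wronskian argument of Brownawell--Masser \cite{BM} and Voloch \cite{Vo}, with degrees measured only along the fibres. A first consequence is the solution of the problem on polynomial forms, in a strong sense.

\begin{thm}\label{exotic}
For no $\la \in \mbb C^k$ is there a non-degenerate contact map $X_{\st} \ra X_\la$. In particular, the polynomial form $\al_\la$ defines a contact structure on $\mbb C^{2n+1}$ which is not isomorphic to the standard one.
\end{thm}

Once the fibres are known to be preserved, all maps between the members of the family can be listed.

\begin{thm}\label{class}
Let $\la, \ti\la \in \mbb C^k$. A non-degenerate contact map $X_\la \ra X_{\ti\la}$ exists only if $\la = \ti\la$. In this case, such maps are precisely the linear maps which fix the coordinates $x, y_1, z_1$ and replace $(y_j, z_j)$ by
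\[
\big(a_j y_{\sigma(j)}, \; a_j^{-1} z_{\sigma(j)} \big), \qquad 2 \le j \le n,
\]
where $a_j^{\ell-1} = 1$ and $\sigma$ is a permutation of $\{2, \ldots, n\}$. Thus ${\rm Aut}(X_\la) \simeq (\mbb Z_{\ell-1})^{n-1} \rtimes S_{n-1}$, and this group is trivial for $n = 1$.
\end{thm}

\begin{cor}\label{cont}
For every $n \ge 1$, the set of isomorphism classes of holomorphic contact structures on $\mbb C^{2n+1}$ has the cardinality of the continuum, and so does the subset of classes defined by polynomial forms. On $\mbb C^3$, the forms (\ref{three}) define pairwise non-isomorphic contact structures, none of which has a non-trivial automorphism.
\end{cor}

\section{The manifolds $X_\la$ and contact maps into them}

\no We begin by checking that (\ref{alpha}) describes $X_\la$. The equation of $X_\la$ can be written as
\[
\xi_0 + y_1^\ell \big(\xi_1 + p_\la(x) \xi_0 \big) + \sum_{j=2}^n y_j^\ell \xi_j = 1.
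\]
Put $z_1 = \xi_1 + p_\la(x) \xi_0$ and $z_j = \xi_j$ for $j \ge 2$. Then $(x, y, z) : X_\la \ra \mbb C^{2n+1}$ is a polynomial isomorphism, whose inverse is given by
\begin{equation}\label{xi}
\xi_0 = 1 - \sum_{j=1}^n y_j^\ell z_j, \qquad \xi_1 = z_1 - p_\la(x) \xi_0, \qquad \xi_j = z_j \quad (j \ge 2).
\end{equation}
Substituting this in $\xi_0 \, dx + \sum \xi_j \, dy_j$ gives $\al_\la$. Observe that the coefficients of $\al_\la$ have degree at most one in $z$.

To verify the contact condition directly, let $\theta = dx - p_\la(x) \, dy_1$ and $\om_j = dy_j - y_j^\ell \theta$. These are forms in $(x, y)$ alone, and $\al_\la = \theta + \sum z_j \om_j$. Only the terms that contain all the $dz_j$ contribute to a form of top degree, and so
\[
\al_\la \wedge (d\al_\la)^n = n! \; \theta \wedge \bigwedge_{j=1}^n (dz_j \wedge \om_j) = n! \; dx \wedge \bigwedge_{j=1}^n (dz_j \wedge dy_j).
\]

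\medskip

For the rest of this section, $\be = \sum \be_a \, dw_a$ is a polynomial contact form on $\mbb C^{2n+1}$ and
\[
\Psi = (F, \Xi) = (F_0, \ldots, F_n, \Xi_0, \ldots, \Xi_n) : (\mbb C^{2n+1}, \ker \be) \ra X_\la
\]
is a non-degenerate contact map. Thus the $F_i$ and $\Xi_i$ are entire, and
\begin{equation}\label{contact}
\langle \Xi, V_\la(F) \rangle = 1, \qquad \sum_{i=0}^n \Xi_i \, dF_i = \mu \be
\end{equation}
for some entire function $\mu$. The image of $\Psi$ has non-empty interior in $X_\la$. Hence no $F_i$ is constant and no $\Xi_i$ vanishes identically.

\begin{lem}\label{minor}
Among the vector fields $\be_a \, \pa/\pa w_b - \be_b \, \pa/\pa w_a$ there are $W_1, \ldots, W_n$ with the following property. If
\[
\De_i = (-1)^i \det \big( W_h F_j \big)_{1 \le h \le n, \; j \ne i}, \qquad 0 \le i \le n,
\]
and $\de = \langle \De, V_\la(F) \rangle$, then $\de \not\equiv 0$ and $\De_i = \de \, \Xi_i$ for every $i$.
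\end{lem}

\begin{proof}
Since $\be$ has no zeros, the listed vector fields span $\ker \be$ at every point. Choose a point $P$ at which $d\Psi$ is invertible. Then $d\Psi$ maps $\ker \be_P$ onto the contact hyperplane of $X_\la$ at $\Psi(P)$. This hyperplane has dimension $2n$ and contains the tangent space to the fibre, so its projection to $\mbb C^{n+1}$ has dimension $n$. We may therefore choose $W_1, \ldots, W_n$ so that the $n \times (n+1)$ matrix $M = (W_h F_j)$ has rank $n$ at $P$, and hence on a dense open set.

On this set the kernel of $M$ is spanned by $\De$. By (\ref{contact}), the vector $\Xi$ is nowhere zero and $M \Xi = 0$. So $\De$ is a non-zero multiple of $\Xi$ there, and pairing with $V_\la(F)$ shows that the factor is $\de$. By continuity, $\De = \de \, \Xi$ everywhere.
\end{proof}

Let $s = n + 2$. We split the first equation in (\ref{contact}) into the $s + 1$ terms
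\begin{equation}\label{terms}
\begin{gathered}
f_0 = \Xi_0, \qquad f_j = F_j^\ell \, \Xi_j \quad (1 \le j \le n), \\
f_{n+1} = F_0^{\ell+1} F_1^\ell \, \Xi_0, \qquad f_{n+2} = q_\la(F_0) F_1^\ell \, \Xi_0,
\end{gathered}
\end{equation}
so that
\begin{equation}\label{unit}
f_0 + f_1 + \cdots + f_s = 1.
\end{equation}

\begin{lem}\label{indep}
The functions $f_0, \ldots, f_s$ are linearly independent over $\mbb C$.
\end{lem}

\begin{proof}
Suppose that $\sum c_i f_i \equiv 0$. Then
\[
\big(c_0 + c_{n+1} x^{\ell+1} y_1^\ell + c_{n+2} \, q_\la(x) y_1^\ell \big) \xi_0 + \sum_{j=1}^n c_j y_j^\ell \xi_j
\]
vanishes on the image of $\Psi$, and hence on $X_\la$. For fixed $(x, y)$, this is a linear form in $\xi$ which vanishes on an affine hyperplane not passing through the origin. Its coefficients are therefore zero. Since $q_\la \not\equiv 0$ and $\deg q_\la \le k < \ell$, all the $c_i$ vanish.
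\end{proof}

If each of the high powers in (\ref{terms}) is lowered to the exponent $s$, the product $f_0 f_1 \cdots f_s$ turns into
\begin{equation}\label{R}
R = \Xi_0^3 \, \Xi_1 \cdots \Xi_n \cdot q_\la(F_0) \cdot \big(F_0 F_1 \cdots F_n \big)^s \cdot F_1^{2s}.
\end{equation}
The exponents in $R$ do not involve $\ell$, and both propositions will be deduced from this.

\section{Proof of Proposition \ref{poly}}

\no Let us first collect what is needed from value distribution theory. For a meromorphic function $g \not\equiv 0$ on $\mbb C^{2n+1}$ and $r \ge 1$, let
\[
m(r, g) = \int_{\Vert w \Vert = r} \log^+ \vert g \vert \, d\sigma_r,
\]
where $\sigma_r$ is the rotation invariant probability measure on the sphere. If $g$ is entire, let $N(r, g)$ be the counting function of its zero divisor, and let $N_s(r, g)$ be the counting function of the divisor obtained by replacing every multiplicity $\nu$ with $\min\{\nu, s\}$. Counting functions are additive and monotone in the divisor. Jensen's formula reads
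\[
0 \le N(r, g) = \int_{\Vert w \Vert = r} \log \vert g \vert \, d\sigma_r + O(1).
\]
It shows that for entire functions $g, h \not\equiv 0$,
\begin{equation}\label{jensen}
\begin{gathered}
N(r, g) \le m(r, g) + O(1), \\
m(r, g/h) \le \int_{\Vert w \Vert = r} \log \max\{\vert g \vert, \vert h \vert\} \, d\sigma_r + O(1).
\end{gathered}
\end{equation}
We use the following two theorems. In each, the estimate holds for all large $r$ outside a set of finite measure.

\begin{itemize}
\item {\it The lemma on the logarithmic derivative} (Vitter \cite{Vi}). If $g$ is a non-constant entire function, then for every $a$,
\[
m \Big(r, \frac{1}{g} \frac{\pa g}{\pa w_a} \Big) = O \big(\log r + \log^+ m(r, g) \big).
\]
\item {\it The truncated second main theorem} (Cartan \cite{C}; in several variables, Vitter \cite{Vi} and Fujimoto \cite{Fu}). Let $f_0, \ldots, f_s$ be linearly independent entire functions with sum $1$, and let $T_f(r) = \int_{\Vert w \Vert = r} \log \max_i \vert f_i \vert \, d\sigma_r$. Then
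\begin{equation}\label{smt}
T_f(r) \le \sum_{i=0}^s N_s(r, f_i) + O \big(\log r + \log^+ T_f(r) \big).
\end{equation}
\end{itemize}
Here (\ref{smt}) is the theorem for the map $[f_0 : \cdots : f_s]$ into $\mbb P^s$ and $s + 2$ hyperplanes in general position. These are the coordinate hyperplanes and the hyperplane on which the coordinates add up to zero, and the last one is omitted by the map.

\medskip

Now let $\Psi$ be as in Section 2 and put
\[
T(r) = \sum_{i=0}^n m(r, F_i).
\]
We write $S(r)$ for any quantity which is $O(\log r + \log^+ T(r))$ for large $r$ outside a set of finite measure.

\medskip

\no {\it Step 1: The minors.} We have
\[
\De_i = \pm \Big( \prod_{j \ne i} F_j \Big) \det \Big( \frac{W_h F_j}{F_j} \Big)_{1 \le h \le n, \; j \ne i}.
\]
The $W_h$ have polynomial coefficients, so $m(r, W_h F_j / F_j) = S(r)$ by the lemma on the logarithmic derivative. Hence $m(r, \De_i) \le T(r) + S(r)$. By Lemma \ref{minor}, $\Xi_i$ divides $\De_i \not\equiv 0$, and $\Xi_i / \Xi_j = \De_i / \De_j$. It follows from (\ref{jensen}) that
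\begin{equation}\label{small}
N(r, \Xi_i) \le T(r) + S(r), \qquad m(r, \Xi_i / \Xi_j) \le 2 T(r) + S(r)
\end{equation}
for all $i$ and $j$.

\medskip

\no {\it Step 2: An upper bound for $T_f$.} Take the functions (\ref{terms}). The sum of their zero divisors, each truncated at $s$, is at most the zero divisor of $R$. Since $N(r, q_\la(F_0)) \le k \, m(r, F_0) + O(1)$, we get from (\ref{R}) and (\ref{small}) that
\[
\sum_{i=0}^s N_s(r, f_i) \le N(r, R) \le \big( (n+3) + k + 3s \big) T(r) + S(r).
\]
The constant on the right equals $4n + k + 9$. By (\ref{unit}) and Lemma \ref{indep}, the inequality (\ref{smt}) applies. It first gives $T_f(r) = O(T(r)) + S(r)$, so that its error term is itself of the form $S(r)$. Therefore
\begin{equation}\label{upper}
T_f(r) \le (4n + k + 9) \, T(r) + S(r).
\end{equation}

\medskip

\no {\it Step 3: A lower bound for $T_f$.} By (\ref{terms}),
\[
F_0^{\ell+1} = \frac{f_{n+1}}{f_1} \cdot \frac{\Xi_1}{\Xi_0}, \qquad F_j^\ell = \frac{f_j}{f_0} \cdot \frac{\Xi_0}{\Xi_j} \quad (1 \le j \le n).
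\]
Also, $m(r, f_i / f_j) \le T_f(r) + O(1)$ by (\ref{jensen}). Together with (\ref{small}), this gives
\[
\ell \, m(r, F_i) \le T_f(r) + 2 T(r) + S(r), \qquad 0 \le i \le n.
\]
Adding these inequalities and using (\ref{upper}), we obtain
\[
\ell \, T(r) \le (n+1)(4n + k + 11) \, T(r) + S(r).
\]

\medskip

\no {\it Step 4: Conclusion.} Since $n^2 + 7n + 9 \ge 4n + 11$, condition (\ref{ell}) now shows that $T(r) = S(r)$. Hence $T(r_\nu) = O(\log r_\nu)$ along a sequence $r_\nu \ra \infty$. The function $\log^+ \vert F_i \vert$ is subharmonic, so its maximum on the ball of radius $r_\nu / 2$ is at most a fixed multiple of $m(r_\nu, F_i)$. By the Cauchy estimates, each $F_i$ is a polynomial. Then so are $\De_i$ and $\de$, by their definitions. Finally, $\Xi_i = \De_i / \de$ is both rational and entire, and is therefore a polynomial. This proves Proposition \ref{poly}. \qed

\section{Proposition \ref{fibre} and some consequences}

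\no Identify the source $X$ with $\mbb C^{2n+1}$ by means of the coordinates $(x, y, z)$, and let $\be$ be its contact form, which is $\al_{\st}$ or $\al_{\la'}$. Let $\Psi = (F, \Xi) : X \ra X_\la$ be a non-degenerate contact map. By Proposition \ref{poly}, all the functions $F_i$, $\Xi_i$, $\De_i$, $\de$, $f_i$ and $R$ are polynomials, and none of them is zero. Denote by $\deg_z$ the total degree in the variables $z_1, \ldots, z_n$, and put
\[
D = \sum_{i=0}^n \deg_z F_i, \qquad H = \max_{0 \le i \le s} \deg_z f_i.
\]
Proposition \ref{fibre} asserts that $D = 0$. We prove this in three steps.

\medskip

\no (i) The coefficients of $\be$, and hence those of the vector fields $W_h$, have degree at most one in $z$. So $\deg_z (W_h F_j) \le \deg_z F_j + 1$, and Lemma \ref{minor} gives
\[
\deg_z \Xi_i \le \deg_z \De_i \le D + n.
\]
Thus, by (\ref{R}),
\begin{equation}\label{degR}
\deg_z R \le (n+3)(D + n) + kD + 3sD = (4n + k + 9) D + n(n+3).
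\end{equation}

\medskip

\no (ii) {\it Claim:} $H \le \deg_z R$.

\medskip

\no The polynomials $f_0, \ldots, f_s$ are linearly independent over $\mbb C$. By the lemma on generalized Wronskians (see Roth \cite{R}), there are partial derivatives $\pa^{\kappa_0}, \ldots, \pa^{\kappa_s}$ in the variables $(x, y, z)$, of orders $\vert \kappa_h \vert \le h$, such that
\[
\mathcal W = \det \big( \pa^{\kappa_h} f_i \big)_{0 \le h, i \le s} \not\equiv 0.
\]
Choose $i_0$ with $\deg_z f_{i_0} = H$, and replace the column with index $i_0$ by the sum of all the columns. This does not change $\mathcal W$, and by (\ref{unit}) the new column is constant. No partial derivative increases $\deg_z$, and hence
\begin{equation}\label{Wup}
\deg_z \mathcal W \le \deg_z (f_0 f_1 \cdots f_s) - H.
\end{equation}
On the other hand, all the derivatives have order at most $s$. By the Leibniz rule, the column with index $j$ in the original matrix is divisible by $F_j^{\ell - s}$ for $1 \le j \le n$. The column with index $n+1$ is divisible by $F_0^{\ell + 1 - s} F_1^{\ell - s}$, and the column with index $n+2$ by $F_1^{\ell - s}$. The product of these factors is $f_0 f_1 \cdots f_s / R$, and it divides $\mathcal W$. Therefore
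\[
\deg_z \mathcal W \ge \deg_z (f_0 f_1 \cdots f_s) - \deg_z R,
\]
and the claim follows from (\ref{Wup}).

\medskip

\no (iii) Each $F_i^\ell$ divides one of the terms (\ref{terms}). So $\ell \deg_z F_i \le H$ for every $i$, and $\ell D \le (n+1) H$. If $D \ge 1$, then (ii) and (\ref{degR}) give
\[
\ell D \le (n+1) \big( 4n + k + 9 + n(n+3) \big) D = (n+1)(n^2 + 7n + k + 9) D,
\]
which contradicts (\ref{ell}). Hence $D = 0$, and Proposition \ref{fibre} is proved. \qed

\medskip

We may now regard $F$ as a polynomial self-map of $\mbb C^{n+1}$. The next statement says that $\Psi$ is affine on the fibres and is determined by $F$. We treat $\xi$ and $\Xi$ as row vectors, and write $F'$ for the Jacobian matrix of $F$.

\begin{cor}\label{descend}
Let $V$ be $\pa / \pa x$ or one of the fields $V_{\la'}$, and let $\Psi = (F, \Xi) : X_V \ra X_\la$ be a non-degenerate contact map. Then $\det F' \not\equiv 0$, and there is a polynomial $\mu \not\equiv 0$ on $\mbb C^{n+1}$ such that
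\begin{equation}\label{push}
F'(u) \, V(u) = \mu(u) \, V_\la(F(u)), \qquad \Xi(u, \xi) \, F'(u) = \mu(u) \, \xi
\end{equation}
for all $(u, \xi) \in X_V$.
\end{cor}

\begin{proof}
The image of $F$ has non-empty interior, so $\det F' \not\equiv 0$. Since $F$ depends on $u$ alone, the second equation in (\ref{contact}) says that $\Xi F' = \mu \, \xi$. Here $\mu = \Xi F' V$ is a polynomial on $X_V$.

Fix $u$ with $\det F'(u) \ne 0$ and let $v = F'(u)^{-1} V_\la(F(u))$. On the fibre $\{\xi : \langle \xi, V(u) \rangle = 1\}$ we have
\[
1 = \langle \Xi, V_\la(F(u)) \rangle = \mu(u, \xi) \, \langle \xi, v \rangle.
\]
Thus the affine function $\langle \xi, v \rangle$ has no zero on the fibre, and so it is a non-zero constant $c$ there. This means that $v = c \, V(u)$ and $\mu(u, \xi) = 1/c$. As such points $u$ are dense, $\mu$ is a non-zero polynomial in $u$ alone, and (\ref{push}) holds everywhere.
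\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Suppose that there is a non-degenerate contact map $X_{\st} \ra X_\la$. By (\ref{push}) with $V = \pa / \pa x$,
\[
\frac{\pa F_1}{\pa x} = \mu \, F_1^\ell,
\]
where $\mu$ and $F_1$ are non-zero polynomials. The right side is non-zero, and its degree in $x$ is at least that of $F_1$. The left side is either zero or of smaller degree in $x$ than $F_1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{class} and Corollary \ref{cont}}

\no Let $\Psi = (F, \Xi) : X_\la \ra X_{\ti\la}$ be a non-degenerate contact map. Write $p = p_\la$, $\ti p = p_{\ti\la}$ and
\[
V = V_\la = \big(1 + p(x) y_1^\ell \big) \frac{\pa}{\pa x} + Y, \qquad Y = \sum_{j=1}^n y_j^\ell \frac{\pa}{\pa y_j}.
\]
By Corollary \ref{descend}, $F_0, \ldots, F_n$ are algebraically independent polynomials in $(x, y)$, and
\begin{align}
V F_0 &= \mu \big(1 + \ti p(F_0) F_1^\ell \big), \label{eq0} \\
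V F_j &= \mu \, F_j^\ell, \qquad 1 \le j \le n. \label{eqj}
\end{align}
In particular, the right sides of these equations are non-zero.

\medskip

\no {\it Step 1: Degrees in $x$.} Let $e_i = \deg_x F_i$ and $e = \deg_x \mu$. If a polynomial $g$ has $\deg_x g \ge 1$, then $\deg_x (Vg) = \deg_x g + \ell$. If $g$ does not depend on $x$, then neither does $Vg = Yg$. The right side of (\ref{eq0}) has degree $e + (\ell+1) e_0 + \ell e_1$ in $x$.

If $e_0 \ge 1$, then (\ref{eq0}) gives $\ell = e + \ell e_0 + \ell e_1$, so that $e_0 = 1$ and $e = 0$. If $e_0 = 0$, then (\ref{eq0}) gives $e = 0$ again. Now suppose that $e_j \ge 1$ for some $j \ge 1$. Then (\ref{eqj}) gives $(\ell - 1) e_j = \ell$, which is impossible since $\ell \ge 3$. So $\mu, F_1, \ldots, F_n$ depend only on $y$. Since $\det F' \not\equiv 0$, we must have $e_0 = 1$, that is,
\[
F_0 = c(y) \, x + h(y), \qquad c \not\equiv 0.
\]

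\medskip

\no {\it Step 2: The components $F_1, \ldots, F_n$.} Equation (\ref{eqj}) now reads $Y F_j = \mu F_j^\ell$. Comparing total degrees,
\[
\deg \mu + \ell \deg F_j \le \deg F_j + \ell - 1.
\]
As $F_j$ is not constant, $\deg F_j = 1$ and $\mu$ is a non-zero constant. If $F_j = b_0 + \sum b_i y_i$, then
\[
\sum_{i=1}^n b_i y_i^\ell = \mu \Big( b_0 + \sum_{i=1}^n b_i y_i \Big)^\ell.
\]
The left side has no constant term and no mixed monomials. Hence $b_0 = 0$ and exactly one $b_i$ is non-zero. Thus
\begin{equation}\label{Fj}
F_j = a_j y_{\sigma(j)}, \qquad \mu \, a_j^{\ell-1} = 1, \qquad 1 \le j \le n,
\end{equation}
where $\sigma$ is a permutation of $\{1, \ldots, n\}$ because the $F_j$ are algebraically independent.

\medskip

\no {\it Step 3: The component $F_0$.} Equation (\ref{eq0}) becomes
\begin{equation}\label{last}
c \big(1 + p(x) y_1^\ell \big) + (Yc) \, x + Yh = \mu + \mu \, a_1^\ell \, y_{\sigma(1)}^\ell \, \ti p(cx + h).
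\end{equation}
The coefficients of $x^{\ell+1}$ give $y_1^\ell = \mu \, a_1^\ell \, c^\ell \, y_{\sigma(1)}^\ell$. So $c$ is a constant and $\sigma(1) = 1$. Since $k < \ell$, the coefficient of $x^\ell$ is zero on the left of (\ref{last}) and equals $(\ell+1) \mu \, a_1^\ell c^\ell y_1^\ell h$ on the right. So $h = 0$. Setting $y = 0$ gives $c = \mu$, and (\ref{last}) reduces to
\[
p(x) = a_1^\ell \, \ti p(cx).
\]
Both $p$ and $\ti p$ are monic of degree $\ell + 1$ with constant term $1$. Hence $a_1^\ell = 1$ and $c^{\ell+1} = 1$. By (\ref{Fj}), $c = \mu = a_1^{1-\ell} = a_1$, so that $c^\ell = 1$ as well. It follows that $c = \mu = a_1 = 1$. Therefore $p = \ti p$, which means that $\la = \ti\la$.

\medskip

\no {\it Step 4: The map $\Psi$.} We have shown that
\[
F(x, y) = \big(x, y_1, a_2 y_{\sigma(2)}, \ldots, a_n y_{\sigma(n)} \big), \qquad a_j^{\ell-1} = 1.
\]
By the second equation in (\ref{push}), $\Xi_0 = \xi_0$, $\Xi_1 = \xi_1$ and $\Xi_j = a_j^{-1} \xi_{\sigma(j)}$ for $j \ge 2$. In view of (\ref{xi}), $\Psi$ is one of the linear maps in the statement. Conversely, each of these maps fixes $x$ and $y_1$ and preserves $\sum y_j^\ell z_j$ and $\sum z_j \, dy_j$. It therefore preserves $\al_\la$. This proves Theorem \ref{class}. \qed

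\medskip

For Corollary \ref{cont}, take $k = 1$. By Theorem \ref{class}, the polynomial forms $\al_\la$, $\la \in \mbb C$, define pairwise non-isomorphic contact structures on $\mbb C^{2n+1}$, with trivial automorphism group when $n = 1$. In the other direction, a contact structure on $\mbb C^{2n+1}$ is a continuous field of hyperplanes, and is determined by its values on a countable dense set. So there are at most continuum many of them. \qed

\begin{rem}
By Theorem \ref{class}, $X_\la$ admits no non-zero complete holomorphic vector field whose flow preserves the contact structure. In particular, no contact form defining this structure has a complete Reeb field. The structures $X_\la$ are not hyperbolic in the sense of \cite{F}, since the fibres over $\mbb C^{n+1}$ are Legendrian copies of $\mbb C^n$. We do not know whether a polynomial contact form on $\mbb C^3$ can define a hyperbolic structure.
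\end{rem}

The same family also gives polynomial counterparts of the exotic Engel structures of \cite{CP}. Recall that a field of $2$-planes $\mathcal D$ on a $4$-manifold is an Engel structure if $\mathcal E = [\mathcal D, \mathcal D]$ has rank $3$ and $[\mathcal E, \mathcal E]$ has rank $4$ everywhere.

\begin{exam}
Let $n = 1$ and write $\al_\la = \xi_0 \, dx + \xi_1 \, dy$ as in (\ref{xi}). On $\mbb C^4$ with coordinates $(x, y, z, t)$, let $\mathcal D_\la$ be spanned by the polynomial vector fields
\[
\frac{\pa}{\pa t} \quad \text{and} \quad \xi_0 \frac{\pa}{\pa y} - \xi_1 \frac{\pa}{\pa x} + t \frac{\pa}{\pa z}.
\]
Their bracket is $\pa / \pa z$. So $[\mathcal D_\la, \mathcal D_\la]$ is the kernel of $\al_\la$, regarded as a form on $\mbb C^4$, and $\mathcal D_\la$ is an Engel structure. The standard Engel structure is obtained from $\al_{\st}$ in the same way. The direction $\pa / \pa t$ is the kernel of the restriction of $d\al_\la$ to $\ker \al_\la$, and is thus determined by $\mathcal D_\la$. An isomorphism between two of these Engel structures consequently maps $t$-lines onto $t$-lines, and induces an isomorphism of the underlying contact structures on $\mbb C^3$. By Theorems \ref{exotic} and \ref{class}, the $\mathcal D_\la$ are pairwise non-isomorphic, and none of them is standard.
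\end{exam}

\end{document}
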